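\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\title{A short proof that special unipotent groups are split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, independent of the theory of wound groups, of T\^an's theorem that the special smooth unipotent groups over an arbitrary field are exactly the split ones.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an arbitrary field and a {\it $k$-group} is an affine group scheme of finite type over $k$. Subgroups are closed, morphisms are defined over $k$, and kernels, intersections and quotients are scheme-theoretic. We write $T_n$ for the group of upper unitriangular $n\times n$ matrices. A $k$-group $G$ is {\it unipotent} if it embeds in some $T_n$. Such a group is {\it $k$-split} if there is a chain $1=G_0\lhd G_1\lhd\dots\lhd G_d=G$, with $d\geq 0$, in which each $G_j/G_{j-1}$ is isomorphic to the additive group $\G_a$.

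A smooth $k$-group $G$ is {\it special} if the Galois cohomology set $H^1(L,G)$ has only one element for every field $L\supseteq k$. The notion goes back to Serre \cite{Se1}. Split unipotent groups are special, by the additive form of Hilbert's Theorem~90. The converse was asked for in \cite[Question 1.4]{T1} and proved by T\^an in \cite{T2}. The purpose of this note is to give a simpler proof. We add a third condition to the statement, which can also be extracted from T\^an's argument.

\begin{thm}[T\^an]
\label{thm:main}
For a smooth unipotent $k$-group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is $k$-split;
\item $G$ is special;
\item $H^1(k(t),G)=1$, where $t$ is an indeterminate.
\end{enumerate}
\end{thm}

The proof in \cite{T2} passes to quotients of $G$. It rests on three results from Tits' structure theory \cite[Appendix B]{CGP}: the quotient by the maximal split subgroup is wound, a wound group stays wound modulo its cckp-kernel, and a commutative $p$-torsion wound group is defined by a $p$-polynomial whose principal part has no nontrivial zero. It also needs Oesterl\'e's result on lifting torsors through a unipotent kernel \cite[IV.2.2]{Oe}, and a separate argument for connectedness. Achet \cite{A} treated groups of dimension one by another method. Rosengarten \cite[Theorem 1.6]{Rg} later showed, by developing the theory of wound groups further, that a non-split smooth unipotent group over an infinite finitely generated field of characteristic $p$ has infinite $H^1$.

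We use none of these results. We enlarge $G$ instead, to a group $U\subseteq T_n$ with $U/G\simeq\G_a$. If $H^1(k(t),G)=1$, then $U$ is split by induction on the codimension, and $U\to\G_a$ has a rational section. The ``polynomial part'' of this section is again a section. So $G$ is a retract of the affine space $U$, and is split by a classical criterion of Lazard, whose short proof we include. Neither the characteristic nor the connectedness of $G$ needs separate attention.

The ingredients are old, and only their combination seems to be new. Enlarging a subgroup along a central series is the usual way to show that homogeneous spaces of split unipotent groups are affine spaces; see \cite{Ro} and \cite[Proposition 3.8]{E}. Extensions of $\G_a$ by a given unipotent group are also central to \cite{Rg}. Lemma~\ref{lem:factor} is the Birkhoff factorization in the easy case of a split unipotent group; see \cite[\S 5]{BCS} for much more general results on torsors over $\mathbb P^1$. The idea of testing $G$ against a function with a simple pole is already in \cite{T2}.

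\section{Proof of the main result}
\subsection{Some classical results on split unipotent groups}
We begin with three standard facts and their reasons.

\smallskip
(A) {\it There are normal subgroups $1=Z_0\subset Z_1\subset\dots\subset Z_m=T_n$ with $[T_n,Z_i]\subseteq Z_{i-1}$, and homomorphisms $e_i\colon Z_i\to\G_a$ inducing isomorphisms $Z_i/Z_{i-1}\simeq\G_a$.} List the positions above the diagonal by decreasing distance from it. Let $Z_i$ consist of the matrices that vanish in all positions after the $i$-th, and let $e_i$ be the entry in the $i$-th position.

\smallskip
(B) {\it A nontrivial quotient of $\G_a$ is isomorphic to $\G_a$.} A proper subgroup is the zero scheme of a polynomial $P$ of degree $d\geq1$. The polynomial $P(x+y)-P(x)-P(y)$ lies in the ideal $(P(x),P(y))$ and has degree less than $d$ in each variable, so it is zero. Thus $P\colon\G_a\to\G_a$ is the quotient homomorphism.

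\smallskip
(C) {\it Torsors under a $k$-split unipotent group $U$ over an affine $k$-scheme are trivial, and $U\simeq\A^{\dim U}$ as a scheme.} The first assertion follows by induction from the case of $\G_a$. If $U\neq1$, there is an exact sequence $1\to U'\to U\to\G_a\to1$ with $U'$ split. The $U'$-torsor $U\to\G_a$ has a section, so $U\simeq\A^1\times U'$, and the second assertion follows by induction.

\smallskip
The converse of the last assertion is part of Lazard's theorem. We prove it by the familiar device of finite differences.

\begin{prop}[{see \cite[IV, \S 4, 4.1]{DG}}]
\label{prop:Lazard}
A smooth unipotent $k$-group $G$ that admits a dominant morphism of schemes $\varphi\colon\A^r\to G$ is $k$-split.
\end{prop}
\begin{proof}
The group $G$ is connected, and smooth connected unipotent groups over a perfect field are split \cite[Corollary 15.5 (ii)]{Bo}. So we may assume that $k$ is infinite. Then $\varphi(k^r)$, and hence $G(k)$, is dense in $G$. Let $G\neq1$. It suffices to find a central subgroup $C\simeq\G_a$, since $G/C$ is then split by induction on the dimension.

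Embed $G$ in $T_n$. By a {\it curve} we mean a morphism $f\colon\A^1\to G$ with $f(0)=1$. Nonconstant curves exist: take $\varphi(x)^{-1}\varphi(x+t(y-x))$, where $x,y\in k^r$ have different images. Let $i$ be the least index such that some nonconstant curve $f$ lies in $Z_i$. For any such $f$, the polynomial $P=e_i\circ f$ is nonzero and $P(0)=0$. Choose $f$ with $\deg P$ minimal. For $c\in k$ and $g\in G(k)$, consider the curves
\[
f(t+c)\,f(c)^{-1}f(t)^{-1}\qquad\text{and}\qquad g\,f(t)\,g^{-1}f(t)^{-1}.
\]
The first lies in $Z_i$, and its image $P(t+c)-P(c)-P(t)$ under $e_i$ is zero or has smaller degree than $P$. The second lies in $Z_{i-1}$. By minimality both are identically $1$. Since $k$ is dense in $\A^1$ and $G(k)$ is dense in $G$, it follows that $f$ is a homomorphism whose image $C$ is central. By (B), $C\simeq\G_a$.
\end{proof}

\subsection{Rational and polynomial sections}
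Put $K=k(t)$, and let $\cO\subset K$ be the ring of rational functions that are regular at $\infty$. Division with remainder gives $K=k[t]+\cO$.

\begin{lem}
\label{lem:factor}
If $U$ is a $k$-split unipotent group, then $U(K)=U(k[t])\,U(\cO)$.
\end{lem}
\begin{proof}
We use induction on $\dim U$, the case $U=1$ being clear. By (C) there is a homomorphism $\pi\colon U\to\G_a$ with split kernel $U'$ and with a section $s\colon\A^1\to U$. Given $u\in U(K)$, write $\pi(u)=x+y$ with $x\in k[t]$ and $y\in\cO$. Then $s(x)^{-1}u\,s(y)^{-1}$ lies in $U'(K)$, so it equals $ab$ with $a\in U'(k[t])$ and $b\in U'(\cO)$. Hence $u=\bigl(s(x)a\bigr)\bigl(b\,s(y)\bigr)$.
\end{proof}

\begin{lem}
\label{lem:section}
Let $U$ be a $k$-split unipotent group and $\chi\colon U\to\G_a$ a homomorphism. If $t\in\chi(U(K))$, then there is a morphism of schemes $a\colon\A^1\to U$ with $\chi\circ a=\mathrm{id}$.
\end{lem}
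\begin{proof}
By Lemma~\ref{lem:factor}, $t=\chi(ab)$ with $a\in U(k[t])$ and $b\in U(\cO)$. Moving the constant $b(\infty)\in U(k)$ from the second factor to the first, we may assume that $b(\infty)=1$. Then the polynomial $t-\chi(a)=\chi(b)$ vanishes at $\infty$, so it is zero.
\end{proof}

\subsection{Enlarging a unipotent group}
\begin{lem}
\label{lem:enlarge}
Every smooth subgroup $G\neq T_n$ of $T_n$ is normal in a smooth subgroup $U\subseteq T_n$ with $U/G\simeq\G_a$.
\end{lem}
\begin{proof}
Let $i$ be the least index with $Z_i\not\subseteq G$, and put $U=Z_iG$. This group is the image of $Z_i\rtimes G$, so it is smooth. Since $[G,Z_i]\subseteq Z_{i-1}\subseteq G$, the subgroup $G$ is normal in $U$. Moreover $U/G\simeq Z_i/(Z_i\cap G)$ is a nontrivial quotient of $Z_i/Z_{i-1}\simeq\G_a$, so (B) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from (C), and $(2)\Rightarrow(3)$ is trivial. To prove $(3)\Rightarrow(1)$, embed $G$ in $T_n$ and use induction on its codimension. In codimension zero $G=T_n$, which is split by (A). Otherwise Lemma~\ref{lem:enlarge} gives an exact sequence of smooth groups
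\[
1\longrightarrow G\longrightarrow U\stackrel{\chi}{\longrightarrow}\G_a\longrightarrow1,
\]
where $U\subseteq T_n$ has smaller codimension. It yields an exact sequence of pointed sets \cite[I, \S 5.5]{Se2}
\[
U(K)\stackrel{\chi}{\longrightarrow}K\longrightarrow H^1(K,G)\longrightarrow H^1(K,U)\longrightarrow H^1(K,\G_a)=0.
\]
We use the hypothesis $H^1(K,G)=1$ twice. It gives $H^1(K,U)=1$, so $U$ is split by induction. It also gives $t\in\chi(U(K))$, so $\chi$ has a section $a\colon\A^1\to U$ by Lemma~\ref{lem:section}. The morphism
\[
U\longrightarrow G,\qquad u\longmapsto a(\chi(u))^{-1}u,
\]
is surjective, because it restricts to a translation on $G$. By (C), $U$ is an affine space. Hence $G$ is $k$-split by Proposition~\ref{prop:Lazard}.
\end{proof}

\begin{rmk}
With fppf cohomology, the same induction shows that any unipotent $k$-group $G$ with $H^1_{\mathrm{fppf}}(k(t),G)=1$ is smooth and $k$-split. Indeed, Lemma~\ref{lem:enlarge} holds with the word ``smooth'' deleted in both places. The group $U$ is smooth and split by induction, and the section $a$ gives an isomorphism of schemes $U\simeq\A^1\times G$. So $G$ is smooth, and Proposition~\ref{prop:Lazard} applies. As noted in \cite{T2}, the smoothness of special group schemes also follows from \cite[Theorem 1.2]{TV}.
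\end{rmk}

\end{document}
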